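\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\anc}{anc}
\DeclareMathOperator{\blk}{blk}

\begin{document}

\title{Deletions of unknown order are hard: a separation and a converse for fully-dynamic-to-incremental reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An incremental algorithm with a worst-case guarantee can be made to support deletions at polylogarithmic cost, provided that the order of the deletions is known (Peng and Rubinstein). For unknown order, the obstacle given there is an oracle problem. It leaves open whether a fast worst-case incremental algorithm always implies a fast fully dynamic one. We prove:
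\begin{itemize}
\item \emph{An unconditional separation.} On the real RAM with square roots, an explicit decision problem has deterministic incremental and decremental algorithms with polylogarithmic worst-case time. Every randomized fully dynamic algorithm for it needs $\Omega(T/\polylog T)$ amortized time over $T$ operations, which is tight up to polylogarithmic factors. The same gap holds on the word RAM for a search problem whose solution is kept in memory.
\item \emph{A converse to the reduction.} On the word RAM, up to subpolynomial factors, every worst-case incremental algorithm has a fully dynamic counterpart \emph{if and only if} every offline dynamic algorithm has an online counterpart.
\end{itemize}
Both results use an encoding under which insertions reveal a short list of possible futures well in advance, while a few deletions lead to a future that is not on the list.
\end{abstract}

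\section{Introduction}
\label{sec:intro}

A dynamic algorithm answers questions about a set that changes over time. It is \emph{incremental} if the set only grows, \emph{decremental} if the set only shrinks, and \emph{fully dynamic} if both kinds of updates are allowed. An \emph{offline} algorithm handles both kinds, but it sees the whole sequence of operations in advance.

Peng and Rubinstein \cite{PR23} ask whether the fully dynamic model is strictly harder than the incremental one. They show that it is not, up to polylogarithmic factors, when the incremental bound is worst case and the deletion order is known. They also show that a black-box reduction needs the deletion order. In their counterexample, the only way to produce a state is to feed elements, one at a time, to an oracle. This says little about an algorithm that may use the definition of the problem, and it leaves the underlying question open:

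\begin{center}
\textit{Does every problem with a fast worst-case incremental algorithm\\ have a fast fully dynamic algorithm?}
\end{center}

On the real RAM, the standard model of computational geometry, we show that the answer is no. The proof uses neither oracles nor hardness assumptions.

\begin{theorem}[Separation, real RAM]
\label{thm:real}
There is an explicit decision problem on sets of $O(n)$ elements with the following properties on the real RAM with square roots.
\begin{enumerate}
\item It has a deterministic incremental algorithm and a deterministic decremental algorithm, both with $\polylog(n)$ worst-case update and query time.
\item For every fully dynamic algorithm that answers each query correctly with probability at least $2/3$, there is a fixed sequence of $T=\Theta(n)$ operations on which the expected amortized time is $\Omega(T/\polylog T)$.
\end{enumerate}
\end{theorem}

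The problem is therefore easy with insertions alone, with deletions alone, and (by \cite{PR23}) with both when the deletion order is known. With unknown order, recomputing from scratch after every update is optimal up to polylogarithmic factors. The lower bound also holds for non-uniform algorithms that use arbitrary real constants and the floor function.

For decision problems on the word RAM, we determine exactly what the question amounts to. Call a problem \emph{easy} in a model if, for every $\eps>0$, it can be solved in that model in $O(n^{\eps})$ time per operation. The bound is worst case in the incremental and decremental models and amortized in the others. By \cite{PR23}, a problem that is easy incrementally is easy offline. We prove a converse.

\begin{theorem}[Reduction, offline to incremental]
\label{thm:converse}
On the word RAM, for every problem $\Pi$ that is easy offline, there is a problem $\Pi'$ that is easy both incrementally and decrementally, such that if $\Pi'$ is easy in the fully dynamic model then so is $\Pi$. Consequently, the following statements are equivalent.
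\begin{itemize}
\item[(a)] Every problem that is easy incrementally is easy in the fully dynamic model.
\item[(b)] Every problem that is easy both incrementally and decrementally is easy in the fully dynamic model.
\item[(c)] Every problem that is easy offline is easy in the fully dynamic model.
\end{itemize}
\end{theorem}

Thus any general method for adding deletions, black-box or not, would also remove the advantage of knowing the future from every offline dynamic algorithm. For instance, online matrix-vector multiplication would be essentially as fast as matrix multiplication (Corollary~\ref{cor:omv}). If the solution must be kept in memory, the word RAM separation is again unconditional.

\begin{theorem}[Separation, explicit solutions]
\label{thm:search}
There is an explicit search problem on the word RAM that has deterministic incremental and decremental algorithms with $\polylog(n)$ worst-case update time, and for which the following holds. Every fully dynamic algorithm whose solution is feasible with probability at least $2/3$ at each fixed time makes $\Omega(T/\polylog T)$ expected amortized changes to its solution, on some fixed sequence of $T=\Theta(n)$ updates.
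\end{theorem}

Our problems are constructed for the purpose, and the upper bound in Theorem~\ref{thm:real} uses exact square roots. We do not prove an unconditional separation for decision problems on the word RAM. By Theorem~\ref{thm:converse}, that task is equivalent to separating online from offline algorithms there.

Technically, the starting point is to write a question $z$ into the elements that are \emph{missing} from the set. An incremental algorithm watches the missing part shrink. With a suitable code, only about $n$ questions remain possible when $\Omega(n)$ insertions are still to come, and the algorithm answers all of them in one batch. A fully dynamic algorithm can be moved to a fresh question by $\polylog(n)$ updates, so it must answer questions one at a time. Theorem~\ref{thm:real} applies this to evaluating a polynomial at $z^{1/n}$. For Theorem~\ref{thm:converse}, the question is an entire history of updates. This requires an explicit list-recoverable tree code with almost linear list size and subpolynomial encoding time per symbol, which we construct in Section~\ref{sec:converse}.

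\paragraph{Related work}
General dynamization goes back to Bentley and Saxe \cite{BS80}. Known deletion times were exploited in \cite{DS91,Cha12,PR23}, and predicted deletion times in \cite{BFNP24,LS24}. Complete problems for dynamic computation are studied in \cite{MSVT94,BNS20}. The usual conditional lower bounds \cite{AW14,HKNS15} apply a batch of updates, ask a query, and undo the batch. By rollback, they typically hold for worst-case partially dynamic algorithms too, and then they do not address our question. The same is true of the separation of incremental from decremental triangle detection in \cite{BBFKS25}, which concerns total update time. To our knowledge, the oracle bound of \cite{PR23} is the closest earlier result.

Unconditional linear lower bounds for algebraic data structures appear in \cite{Mil95,FHM01}. There the hard operations carry fresh field elements, whereas our question is spelled by updates of $O(\log n)$ bits each. Our lower bound combines the standard linearization by derivatives with the dimension argument of Shoup and Smolensky \cite{SS97}. Lokam \cite{Lok06} applied that argument to roots of primes; see also \cite{KV20}. Tree codes with list decoding were introduced in \cite{BE14}. Our construction borrows delayed blocks from the tree codes of Evans, Klugerman and Schulman \cite{EKS94}, and the power map from Parvaresh--Vardy codes and the expanders built on them \cite{PV05,GUV09}.

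\paragraph{Notation}
We write $[n]=\{1,\dots,n\}$, logarithms are binary, and $\tO$ hides $\polylog(n)$ factors. The size parameter $n$ is known and sufficiently large. A problem specifies a \emph{capacity} $N$ with $n\le N\le n^{1+o(1)}$, and an answer for every query and every set of at most $N$ elements. There is no promise on the set or on the order of updates. Runs start from the empty set, except that a decremental algorithm first preprocesses an initial set, in $\tO(n)$ time in Theorems~\ref{thm:real} and~\ref{thm:search}.

In Theorem~\ref{thm:converse}, words, elements and queries have $O(\log n)$ bits and answers are bits. Amortized time $O(n^\eps)$ means total time $O((T+n)n^\eps)$ for $T$ operations, and worst-case algorithms may use $O(n^{1+\eps})$ preprocessing. Offline, incremental and decremental algorithms are deterministic. The theorem holds whether fully dynamic algorithms are taken to be deterministic or randomized.

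A \emph{tree} is a set of binary strings closed under prefixes, stored as a trie. We use that interpolation, multipoint evaluation and products of linear factors take a near-linear number of field operations \cite{GG13}.

\section{Encoding -- Strings as sets}
\label{sec:encoding}

This section develops the encoding shared by all three theorems. Let $M$ be a power of two. A \emph{labeling} assigns to each binary string $h$ of length at most $H$ a set $\gamma(h)\subseteq[M]$ of size at most $D$. For a string $h$ and a set $E\subseteq[M]$, define
\[
V(h)=\bigcup_{u\text{ a prefix of }h}\gamma(u),
\qquad
\cT(E)=\{h: V(h)\subseteq E\}.
\]
Prefixes include the empty string and $h$ itself, and $\cT(E)$ is a tree. The labeling is \emph{$K$-sparse} if $(H+1)D\le M/4$ and $|\cT(E)|\le K$ whenever $|E|\le M/2$. In particular $|V(h)|\le M/4$. We obtain sparse labelings from the following dispersers.

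\begin{theorem}[Ta-Shma, Umans and Zuckerman \cite{TUZ07}]
\label{thm:tuz}
There is an absolute constant $c$ with the following property. For all integers $a\ge2$ and powers of two $M\le2^a$, there is a map $\Gamma$ from $\{0,1\}^a$ to subsets of $[M]$ of size at most $a^c$, computable deterministically in $\poly(a)$ time, such that for every $E\subseteq[M]$ with $|E|\le M/2$, fewer than $Ma^c$ strings $x$ satisfy $\Gamma(x)\subseteq E$.
\end{theorem}

This is their disperser with seed length and entropy loss $O(\log a)$, taken with error $1/4$ and with its output truncated to $\log M$ bits.

\paragraph{The short labeling}
Let $n$ be a power of two and $\lambda=\log^2 n$. Take $H=\lambda$, $M=n$ and $a=\lambda+1$, and put $\gamma(h)=\Gamma(h10\cdots0)$, padding to length $a$. The padding is injective, so this labeling is $K$-sparse with $D=(\lambda+1)^c$ and $K=nD=\tO(n)$.

\paragraph{The encoding}
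Fix a $K$-sparse labeling. Let $W$ be the disjoint union of two copies $W_1,W_2$ of $[M]$ and of $W_3=[H]\times\{0,1\}$. The set $\Enc(h)\subseteq W$ consists of
\[
[M]\setminus V(h)\ \text{ in } W_1,\qquad V(h)\ \text{ in } W_2,\qquad \{(i,h_i): i\le|h|\}\ \text{ in } W_3 .
\]
The map $\Enc$ is injective, and appending a bit to $h$ changes at most $2D+1$ elements of $\Enc(h)$.

Let $S$ be the current set. Its \emph{window} $E\subseteq[M]$ is $W_1\setminus S$ in an incremental run, and $W_2\cap S$ in a decremental run.

\begin{lemma}
\label{lem:window}
Let $E$ be the window at some moment of an incremental or decremental run. If $S\cap W=\Enc(h)$ at that moment or later, then $h\in\cT(E)$, and at least $|E|-M/4$ updates take place in between.
\end{lemma}
\begin{proof}
The window never gains an element, and it loses at most one per update. When $S\cap W=\Enc(h)$, it equals $V(h)$, which has size at most $M/4$.
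\end{proof}

One can list $\cT(E)$ by a depth-first search that labels only its nodes and their children, at most $2K+1$ strings in all. We next recognize their encodings, using the standard idea of naming substrings \cite{MSU97}.

\begin{lemma}
\label{lem:recognize}
Suppose $M,K\le\poly(n)$. Given $\cT(E)$ with its labels, where $|E|\le M/2$, and given $S\cap W$, one can build in $\tO(KD+M)$ time a deterministic structure with the following guarantee. After each further update of an incremental or decremental run, in $O(\log^2n)$ worst-case time, it returns a pointer to the node $h\in\cT(E)$ with $\Enc(h)=S\cap W$, or reports that there is none.
\end{lemma}
\begin{proof}
Place a complete binary tree over $W$, padded to a power of two. Given a subset of $W$, a leaf has identifier $0$ or $1$ according to membership. The identifier of an internal vertex is found by looking up the pair of its children's identifiers in a global dictionary, where each new pair receives a fresh integer. Two subsets are equal exactly when their root identifiers are equal. Changing one element takes $O(\log n)$ dictionary operations.

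Traverse $\cT(E)$ depth first, maintaining $V(h)$ with multiplicities, and record the root identifier of every $\Enc(h)$. Each step changes $O(D)$ elements. From then on, maintain the root identifier of $S\cap W$ and look it up among the recorded ones. The run changes $S\cap W$ at most $|W|$ times, so all dictionaries have polynomial size. We store them as balanced search trees.
\end{proof}

Each of our problems has a class of \emph{valid} sets, and on other sets the answer is $0$ (or the solution is unconstrained). Algorithm~\ref{algo:main} waits for a \emph{trigger} and then runs one large job in the background, as in \cite{OvL81}.

\begin{algorithm}[htbp]
\caption{Incremental or decremental algorithm}
\label{algo:main}
\begin{algorithmic}[1]
\State Until the trigger, store $S$ in a balanced search tree and answer $0$
\State At the trigger, freeze $S$ and start putting new updates in a queue
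\State During the next $\lfloor\Delta/3\rfloor$ updates, run the job on the frozen set and answer $0$
\State Until the queue is empty, replay two queued updates per new update and answer $0$
\State Afterwards, pass every operation to the structure built by the job
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:schedule}
Suppose that the trigger can be detected in $O(\log n)$ time per update and that no valid set occurs before it. Suppose that, unless the trigger is the start of a decremental run, at least $\Delta\ge6$ updates separate it from the next valid set. Suppose finally that the job takes at most $J$ steps and builds a structure that handles each later operation in time $\tau$. Then the problem can be solved in $O(J/\Delta+\tau+\log n)$ worst-case time per operation, with $O(J+N\log n)$ preprocessing in the decremental case.
\end{lemma}
\begin{proof}
If the trigger is the start of a decremental run, do the job during preprocessing. Otherwise run Algorithm~\ref{algo:main}. The queue has at most $\Delta/3$ entries when the job ends, and then it shrinks by one per update. So it is empty before any valid set occurs.
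\end{proof}

\section{Separation -- Real RAM}
\label{sec:real}

We now prove Theorem~\ref{thm:real}. Use the short labeling, and identify a string $z\in\{0,1\}^\lambda$ with an integer in $[0,2^\lambda)$.

\paragraph{The problem}
The ground set consists of $W$, the \emph{samples} $(j,y)\in[4n]\times\R$, and the \emph{thresholds} $(0,y)$ for $y\in\R$. The capacity is $8n$. A set $S$ is valid if
\begin{itemize}
\item $S\cap W=\Enc(z)$ for some $z\in\{0,1\}^\lambda$;
\item for some real polynomial $P$ of degree less than $n$, the samples in $S$ are exactly the pairs $(j,P(j))$ with $j\in[4n]$;
\item $S$ contains exactly one threshold $(0,y)$.
\end{itemize}
There is a single query. Its answer is $1$ if $S$ is valid and $P(z^{1/n})\ge y$, and $0$ otherwise.

\begin{lemma}
\label{lem:upper}
The problem has deterministic incremental and decremental algorithms with $\polylog(n)$ worst-case time per operation.
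\end{lemma}
\begin{proof}
Call a position $j\in[4n]$ \emph{single} if $S$ has exactly one sample at $j$. The trigger is the first moment at which $|E|\le n/2$ and at least $n$ positions are single. No valid set occurs earlier. Unless the trigger is the start of the run, one of its two conditions has just become true, so either $|E|=n/2$ or exactly $n$ positions are single. A valid set has $|E|\le n/4$ and $4n$ single positions, and an update changes each count by at most one. Hence we may take $\Delta=n/4$.

The set moves in one direction only. So a position that is single both at the trigger and at a later moment holds the same sample at both. The job interpolates a polynomial $P$ from $n$ single positions, and every later valid set must use this $P$. The job then lists $\cT(E)$. For each $z\in\cT(E)$ of length $\lambda$, it computes $z^{1/n}$ by $\log n$ square roots. It evaluates $P$ at these at most $K$ points and at $1,\dots,4n$, and it builds the structure of Lemma~\ref{lem:recognize}. All of this takes $J=\tO(n)$ time.

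Afterwards we maintain the number of single positions, the number of samples $(j,y)$ with $y\ne P(j)$, the set of thresholds, and the recognized string. By Lemma~\ref{lem:window}, these determine whether $S$ is valid. If it is, $P(z^{1/n})$ is already stored. Now apply Lemma~\ref{lem:schedule}.
\end{proof}

\paragraph{The model for the lower bound}
The machine has integer registers, which are used for addressing and on which any operations are allowed. It also has real registers, with $+,-,\times,\div,\sqrt{\cdot}$, sign tests, floor, and conversion from integers. It may flip coins. A step reads at most two real registers and writes at most one, and receiving a real input counts as a step. The program and the initial memory may depend on $n$ and may contain countably many real constants.

\paragraph{The hard sequence}
Let $F\subset\R$ be the countable field generated by these constants and by the real algebraic numbers. Choose reals $\alpha_0,\dots,\alpha_{n-1}$ that are algebraically independent over $F$, and let $P(X)=\sum_e\alpha_eX^e$.

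The \emph{setup} inserts the $4n$ samples of $P$ and the $n$ elements that encode the empty string. It is followed by $R=\lfloor n/k\rfloor$ rounds, where $k=2\lambda(2D+1)+3=\polylog(n)$. Round $j$ draws an independent uniformly random prime $z_j<2^\lambda$. It changes $S\cap W$ to $\Enc(z_j)$, inserts the threshold
\[
y_j=P(z_j^{1/n}),
\]
and asks the query. We call this the \emph{active part} of the round. The round then undoes its updates. Each round has at most $k$ operations, so $5n\le T\le6n$.

Let $U_j$ be the set of real values that were in memory at the start of round $j$ and are read during its active part. The first step shows that these values must pin down $y_j$.

\begin{lemma}
\label{lem:algebraic}
Fix $z_1,\dots,z_j$. With probability at least $1/3$ over the coins, $y_j$ is algebraic over $F(U_j)$.
\end{lemma}
\begin{proof}
Let $A$ be the event that the algorithm answers $1$ in round $j$. This is the correct answer, so $\Pr[A]\ge2/3$. Let $G$ be the event that $y_j$ is transcendental over $F(U_j)$.

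Fix coins in $A\cap G$. The active part executes a finite sequence of instructions, with particular integer values and test outcomes, and its only real input is $y_j$. Consider the set of reals $y$ that produce the same execution when put in place of $y_j$. This set is defined by a first-order formula over the ordered field $\R$ with parameters in $F(U_j)$. By the Tarski--Seidenberg theorem, it is a finite union of points and intervals whose finite endpoints are algebraic over $F(U_j)$. It contains $y_j$, so it contains a neighborhood of $y_j$.

Hence, with these coins, the algorithm answers $1$ on the threshold $y_j+\eta$ for all sufficiently small $\eta>0$. For each fixed $\eta>0$ the correct answer is $0$, so this has probability at most $1/3$. Letting $\eta$ decrease to $0$ gives $\Pr[A\cap G]\le1/3$. Therefore $\Pr[A\setminus G]\ge1/3$.
\end{proof}

Next we turn algebraic dependence into linear dependence. Extend $\alpha_0,\dots,\alpha_{n-1}$ to a transcendence basis of $\R$ over $F$. Derivations extend uniquely through algebraic extensions in characteristic zero. So the partial derivatives with respect to $\alpha_0,\dots,\alpha_{n-1}$ define a map $\nabla:\R\to\R^n$ that is additive, obeys the product rule, and vanishes on $F$. Since $z^{1/n}\in F$,
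\begin{equation}
\label{eq:gradient}
\nabla P(z^{1/n})=v(z):=\bigl(1,z^{1/n},z^{2/n},\dots,z^{(n-1)/n}\bigr).
\end{equation}
Applying $\nabla$ to the minimal polynomial equation of $y$ shows that
\begin{equation}
\label{eq:span}
y\text{ is algebraic over }F(U)\quad\Longrightarrow\quad \nabla y\in\operatorname{span}_{\R}\{\nabla u:u\in U\}.
\end{equation}

Given a set of vectors in $\R^n$, call a prime $p$ \emph{cheap} if $v(p)$ lies in the span of at most $n/2$ of them. The next lemma is an instance of the Shoup--Smolensky argument. It uses the theorem of Besicovitch \cite{Bes40}: for distinct primes $p_1,\dots,p_m$, the $n^m$ numbers $\prod_ip_i^{e_i/n}$ with $0\le e_i<n$ are linearly independent over $\Q$.

\begin{lemma}
\label{lem:cheap}
For any $s$ vectors $b_1,\dots,b_s\in\R^n$, at most $sn\lambda$ primes below $2^\lambda$ are cheap.
\end{lemma}
\begin{proof}
Let $p_1,\dots,p_m$ be these primes. There are reals $c_{i,l}$ and indices $\sigma(i,l)$ such that
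\[
p_i^{e/n}=\sum_{l=1}^{n/2}c_{i,l}\,b_{\sigma(i,l)}[e]\qquad(i\in[m],\ 0\le e<n).
\]
Substitute this into $\prod_ip_i^{e_i/n}$ and expand. Each term is one of the $(n/2)^m$ products $\prod_ic_{i,l_i}$, multiplied by a monomial of degree $m$ in the $sn$ entries of $b_1,\dots,b_s$. There are at most $(m+1)^{sn}$ such monomials. So $n^m$ linearly independent numbers lie in the $\Q$-span of $(n/2)^m(m+1)^{sn}$ numbers. This gives $2^m\le(m+1)^{sn}\le2^{\lambda sn}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The first part is Lemma~\ref{lem:upper}. For the second, put $s=2^{\lambda/2}=n^{(\log n)/2}$. If the expected total time on the random sequence exceeds $s/100$, we are done. So assume that it does not.

Let $\mathcal B_j$ be the set of nonzero vectors $\nabla u$, where $u$ ranges over the contents of the real registers at the start of round $j$. The initial contents lie in $F$, and each step writes at most one real register. By Markov's inequality, $|\mathcal B_j|\le s$ with probability at least $99/100$.

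The prime $z_j$ is independent of $\mathcal B_j$, and there are $\Omega(2^\lambda/\lambda)$ primes below $2^\lambda$. By Lemma~\ref{lem:cheap}, the probability that $|\mathcal B_j|\le s$ and $z_j$ is cheap for $\mathcal B_j$ is $O(sn\lambda^2/2^\lambda)=o(1)$.

Together with Lemma~\ref{lem:algebraic}, this shows that with probability at least $1/3-1/100-o(1)\ge1/4$, the number $y_j$ is algebraic over $F(U_j)$ and $z_j$ is not cheap. In that case \eqref{eq:gradient} and \eqref{eq:span} give $|U_j|>n/2$, so the round takes at least $n/4$ steps. The rounds therefore take expected time at least $Rn/16=\Omega(n^2/\polylog n)$. Some fixed choice of $z_1,\dots,z_R$ does at least as badly, and $T=\Theta(n)$.
\end{proof}

The proof charges only the rounds. The bound therefore survives if the algorithm is given any polynomial amount of free time after the setup.

\section{Reduction -- Offline to incremental}
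\label{sec:converse}

To prove Theorem~\ref{thm:converse}, we encode the entire history of a run. The short labeling does not suffice, because its labels would have size $\poly(H)$, and $H$ is now at least $n$. We need the following.

\begin{lemma}[Long labeling]
\label{lem:long}
For all sufficiently large $H$, there is a $K$-sparse labeling of the strings of length at most $H$ with $D=H^{o(1)}$ and $M,K=H^{1+o(1)}$. For every $\eps>0$, a deterministic algorithm computes the labels on any tree with $x\ge1$ nodes in $O(xH^{\eps})$ total time. The tree may be revealed adaptively in depth-first order.
\end{lemma}

We give every string a short \emph{name} such that the nodes of any large tree receive many distinct names, and then apply Theorem~\ref{thm:tuz} to the names. No fixed short hash of the old part of a history will do. Many old parts would share a hash value, and all of them could be continued by the same large subtree. Instead, we hash each older block with a seed that is the name of the more recent part.

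\subsection{Hashing with few collisions}

Let $\F$ be a finite field, let $g\in\F[X]$ be irreducible of degree $e$, and let $m\ge1$. For $p\in\F[X]$ of degree less than $e$ and $y\in\F$, put
\[
p^{[i]}=p^{2^i}\bmod g,\qquad
\varphi(p,y)=\bigl(y,\,p^{[0]}(y),\dots,p^{[m-1]}(y)\bigr)\in\F^{m+1}.
\]
This is the map of \cite{PV05,GUV09}. We need a bound on its collisions that holds for an arbitrary set of pairs.

\begin{lemma}
\label{lem:collision}
Let $Z$ be a set of pairs $(p,y)$ in which $\kappa\le2^m$ distinct polynomials $p$ occur. Then $|\varphi(Z)|\ge|Z|-\kappa me$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the set of these polynomials, and let $\delta_y=\kappa-|\{\varphi(p,y):p\in\mathcal P\}|$. Pairs with different $y$ have different images, and removing pairs cannot increase the number of pairs minus the number of images. Hence $|Z|-|\varphi(Z)|\le\sum_y\delta_y$.

Form the $\kappa\times\kappa$ matrix $A$ over $\F[X]$ with entries
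\[
A_{p,j}=\prod_{i=0}^{m-1}\bigl(p^{[i]}\bigr)^{j_i}\qquad(p\in\mathcal P,\ 0\le j<\kappa),
\]
where $j_0,\dots,j_{m-1}$ are the binary digits of $j$. Modulo $g$ we have $A_{p,j}=p^j$. This is a Vandermonde matrix with distinct nodes in the field $\F[X]/(g)$. So $\det A$ is a nonzero polynomial, and its degree is at most $\kappa me$.

Fix $y$. Rows with the same value of $\varphi(p,y)$ agree at $X=y$. In each class of such rows, subtract one row from the others. This makes $\delta_y$ rows divisible by $X-y$, so $(X-y)^{\delta_y}$ divides $\det A$. Therefore $\sum_y\delta_y\le\kappa me$.
\end{proof}

To compute $\varphi$ quickly we use the following data structure.

\begin{theorem}[Kedlaya and Umans \cite{KU11}]
\label{thm:ku}
For every $\delta>0$, a polynomial of degree less than $e$ over an explicitly given field $\F_{2^a}$ can be preprocessed deterministically in $e^{1+\delta}\poly(a)$ time, so that it can be evaluated at any point of the field in $\poly(a,\log e)$ time.
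\end{theorem}

\subsection{Naming the nodes of a tree}

Let $r=\lceil\log\log H\rceil$ and $B=\lceil H^{1/r}\rceil$, and let $m$ be the least multiple of $6$ that is at least $2\log H$. For large $H$ we have $H\le B^r\le2H$. Also $B=H^{o(1)}$, and $B$ exceeds every fixed power of $\log H$.

For a string $h$ of length $i\le H$ and a level $\ell\in[r]$, the \emph{anchor} $\anc_\ell(h)$ is the prefix of $h$ of length
\[
d_\ell=\max\bigl\{0,\ (\lfloor i/B^\ell\rfloor-1)B^\ell\bigr\}.
\]
Then $d_1\ge\dots\ge d_r=0$ and $i-d_\ell<2B^\ell$. If $d_\ell>0$, then $i-d_\ell\ge B^\ell$. For $\ell<r$, the \emph{block} $\blk_\ell(h)$ consists of the last $2B^{\ell+1}$ bits of $\anc_\ell(h)$. The first name $\nu_1(h)$ consists of $i$ and the last $2B$ bits of $h$. Strings that are too short are padded on the left with zeros.

\begin{lemma}
\label{lem:anchor}
The following hold.
\begin{enumerate}
\item The tuple $(\nu_1(h),\blk_1(h),\dots,\blk_{r-1}(h))$ determines $h$.
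\item The anchor $\anc_\ell(h)$ determines $\blk_\ell(h),\dots,\blk_{r-1}(h)$.
\item The nodes of a tree $\cT$ have at most $|\cT|/B^\ell$ distinct nonempty anchors at level $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
The name $\nu_1(h)$ gives $i$, and hence every $d_\ell$. It contains the bits in positions $(d_1,i]$. The block $\blk_\ell(h)$ contains those in positions $(d_{\ell+1},d_\ell]$, because $d_\ell-d_{\ell+1}<2B^{\ell+1}$. Since $d_r=0$, the first claim follows.

If $d_\ell=0$, all higher anchors are empty. Otherwise $d_\ell$ determines $\lfloor i/B^\ell\rfloor$, and hence the lengths of all higher anchors, which are prefixes of $\anc_\ell(h)$. This proves the second claim.

A nonempty anchor at level $\ell$ has a length divisible by $B^\ell$, and $\cT$ contains a path of $B^\ell$ nodes immediately below it. Paths below distinct anchors lie in different ranges of depths or in different subtrees, so they are disjoint. This proves the third claim.
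\end{proof}

Let $a_1$ be the least integer that is congruent to $1$ modulo $6$ and at least $24rmB$, and put $a_{\ell+1}=(m+1)a_\ell$. Every $a_\ell$ is congruent to $1$ modulo $6$, and
\[
a_r=B\,(\log H)^{O(\log\log H)}=H^{o(1)}.
\]
Pad $\nu_1(h)$ to $a_1$ bits. Identify strings of $a_\ell$ bits with elements of $\F_{2^{a_\ell}}$, a field that can be constructed deterministically in $\poly(a_\ell)$ time \cite{Sho90}.

For $\ell<r$, let $e_\ell$ be the largest number of the form $2\cdot3^j$ that is at most $B^\ell/(4rm)$. Then
\begin{equation}
\label{eq:degree}
\frac{B^\ell}{12rm}<e_\ell\le\frac{B^\ell}{4rm}.
\end{equation}
The polynomial $g_\ell=X^{e_\ell}+X^{e_\ell/2}+1$ is irreducible over $\F_2$. It remains irreducible over $\F_{2^{a_\ell}}$ because $\gcd(a_\ell,e_\ell)=1$ (see \cite{LN97}). Let $\varphi_\ell$ be the map $\varphi$ for this field and this polynomial.

By \eqref{eq:degree}, $a_\ell e_\ell\ge2B^{\ell+1}$. So we can read blocks of level $\ell$, injectively, as polynomials of degree less than $e_\ell$ over $\F_{2^{a_\ell}}$. Define
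\[
\nu_{\ell+1}(h)=\varphi_\ell\bigl(\blk_\ell(h),\nu_\ell(h)\bigr)\in\{0,1\}^{a_{\ell+1}} .
\]
The \emph{name} of $h$ is $\nu_r(h)$.

\begin{lemma}
\label{lem:names}
The nodes of any tree $\cT$ with $B^r\le|\cT|\le2^m$ have at least $|\cT|/2$ distinct names.
\end{lemma}
\begin{proof}
Let $N_\ell$ be the number of distinct tuples $(\nu_\ell(h),\blk_\ell(h),\dots,\blk_{r-1}(h))$ with $h\in\cT$. By Lemma~\ref{lem:anchor}, $N_1=|\cT|$. The number of names is $N_r$.

Fix $\ell<r$, and group the tuples by $(\blk_{\ell+1},\dots,\blk_{r-1})$. Within a group, the tuples of level $\ell$ form a set $Z$ of pairs $(\blk_\ell,\nu_\ell)$, and the tuples of level $\ell+1$ correspond to $\varphi_\ell(Z)$. By Lemma~\ref{lem:collision}, the group loses at most $\kappa me_\ell$ tuples, where $\kappa\le2^m$ is its number of distinct blocks of level $\ell$.

The sum of $\kappa$ over the groups is the number of distinct tuples $(\blk_\ell,\dots,\blk_{r-1})$. By Lemma~\ref{lem:anchor}, it is at most $1+|\cT|/B^\ell\le2|\cT|/B^\ell$. With \eqref{eq:degree} we get
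\[
N_\ell-N_{\ell+1}\le\frac{2|\cT|}{B^\ell}\cdot me_\ell\le\frac{|\cT|}{2r}.
\]
Summing over $\ell$ gives $N_r\ge|\cT|/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:long}]
Let $D=a_r^c$, let $M$ be the least power of two that is at least $4(H+1)D$, and let $K=2MD$. Then $D=H^{o(1)}$ and $M,K=H^{1+o(1)}$. For large $H$ we have $M\le2^{a_r}$ and $B^r\le K\le2^m$. Set $\gamma(h)=\Gamma(\nu_r(h))$, with $\Gamma$ from Theorem~\ref{thm:tuz}.

Suppose that $|E|\le M/2$ and $|\cT(E)|\ge K$. Delete leaves of $\cT(E)$ until exactly $K$ nodes remain. By Lemma~\ref{lem:names}, they have at least $MD$ distinct names, and $\Gamma$ maps each of these into $E$. This contradicts Theorem~\ref{thm:tuz}. So the labeling is $K$-sparse.

For the running time, keep the current path in an array, which gives direct access to anchors and blocks. The first time that a node serves as a nonempty anchor at level $\ell$, read its block $p$. Compute $p^{[0]},\dots,p^{[m-1]}$ by repeated squaring modulo $g_\ell$, and preprocess them by Theorem~\ref{thm:ku} with $\delta=\eps/2$. This takes $B^\ell H^{\eps/2+o(1)}$ time. By Lemma~\ref{lem:anchor}, it happens at most $x/B^\ell$ times per level. The empty anchor gives the zero polynomial and needs no preprocessing. Each label then takes $H^{o(1)}$ time, so the total is $O(xH^\eps)$.
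\end{proof}

\subsection{The reduction}

Let $n\le H\le n^{1+o(1)}$, and let $f$ be a Boolean function on strings of length at most $H$, given for each $n$. We say that $f$ is \emph{easy on trees} if, for every $\eps>0$, a deterministic algorithm evaluates it at all nodes of any given tree $\cT$ in $O((|\cT|+n)n^\eps)$ time. Using the long labeling, let $\Pi_f$ be the problem on subsets of $W$ whose answer is $f(h)$ if $S=\Enc(h)$, and $0$ if $S$ is not an encoding. Its capacity is $|W|=n^{1+o(1)}$.

\begin{lemma}
\label{lem:trees}
If $f$ is easy on trees, then $\Pi_f$ is easy incrementally and decrementally. If $\Pi_f$ is easy in the fully dynamic model, then for every $\eps>0$ one can read a string of length $H$ bit by bit, reporting $f$ on each prefix before reading the next bit, in $O(n^{1+\eps})$ total time.
\end{lemma}
\begin{proof}
The valid sets are the encodings, and the trigger is the first moment with $|E|\le M/2$. By Lemma~\ref{lem:window}, we may take $\Delta=M/4\ge n$. The job lists $\cT(E)$, evaluates $f$ on it, and builds the structure of Lemma~\ref{lem:recognize}. By Lemma~\ref{lem:long}, this takes $O(n^{1+\eps})$ time for any desired $\eps>0$. The first claim follows from Lemmas~\ref{lem:window} and~\ref{lem:schedule}.

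For the second, insert the encoding of the empty string into the fully dynamic algorithm. When a bit arrives, compute the new label, make at most $2D+1$ updates, and ask the query. This uses $M+O(HD)=n^{1+o(1)}$ operations, and the labels along the path are computed by Lemma~\ref{lem:long}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $\Pi$ be easy offline, with capacity $N$. Write each operation as a string of $b=O(\log n)$ bits, and let $H=2Nb$. To define $f(h)$, run the complete operations in $h$ from the empty set, skipping illegal ones. If the last of them is a query, $f(h)$ is its answer. Otherwise $f(h)=0$.

The function $f$ is easy on trees. Indeed, traverse a tree depth first while keeping track of the current set. Record each legal operation when it is completed on the way down, and record the inverse of each such update on the way back up. This gives a legal sequence of $O(|\cT|)$ operations, which the offline algorithm answers.

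Put $\Pi'=\Pi_f$. By Lemma~\ref{lem:trees}, it is easy incrementally and decrementally. Suppose that it is easy in the fully dynamic model. Split a run of $\Pi$ into phases of $N$ operations. In each phase, start a fresh copy of the online algorithm of Lemma~\ref{lem:trees}, and give it at most $N$ insertions that recreate the current set, followed by the operations of the phase. A phase costs $O(n^{1+\eps})$ and $N\ge n$, so $\Pi$ is easy in the fully dynamic model.

This proves the first statement, and with it (b)$\Rightarrow$(c). The implication (a)$\Rightarrow$(b) is immediate. For (c)$\Rightarrow$(a), we use \cite[Theorem 1.2]{PR23}: an incremental algorithm with worst-case update time $\tau$ handles $T$ updates with known deletion order in $O(\tau\log T)$ amortized time, with the same query time. An offline algorithm knows the deletion order. Applying this in phases as above shows that a problem that is easy incrementally is easy offline.
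\end{proof}

\section{Application}
\label{sec:application}

We give two further uses of the encoding on the word RAM.

\subsection{Online matrix-vector multiplication}

In the OMv problem \cite{HKNS15}, we are given a Boolean $d\times d$ matrix $A$ and then $d$ vectors $v$. Each Boolean product $Av$ must be output before the next vector arrives. Let $\omega$ be the exponent of matrix multiplication.

\begin{corollary}
\label{cor:omv}
If statement (b) of Theorem~\ref{thm:converse} holds, then OMv can be solved in $O(d^{\omega+\eps})$ total time for every $\eps>0$.
\end{corollary}

So any polynomial gap between online and offline matrix multiplication separates the fully dynamic model from both worst-case partially dynamic models. The cubic bound of the OMv conjecture is not needed.

\begin{proof}
Fix a rational $\beta>\omega$ and let $d=\lfloor n^{1/\beta}\rfloor$. Read a string as the $d^2$ bits of a matrix $A$, then $n$ padding bits, and then $d$ segments. A segment consists of the $d$ bits of a vector $v$, then $\lceil n/d\rceil$ padding bits, and then $d$ output positions. Let $f$ be $(Av)_i$ at the $i$-th output position of a segment, and $0$ elsewhere. Since $\beta>2$, the full length is $H=\Theta(n)$.

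Consider a tree with $x$ nodes. Call a node that ends a matrix or a vector \emph{live} if the tree contains a whole padding path below it. Padding paths below distinct live nodes are disjoint. So there are at most $x/n$ live matrices and at most $xd/n$ live vectors. Only these affect $f$. Group the live vectors below each live matrix into batches of at most $d$. There are at most $2x/n$ batches, and each is one matrix product of cost $O(d^\beta)=O(n)$. Hence $f$ is easy on trees.

By (b) and Lemma~\ref{lem:trees}, OMv takes $O(n^{1+\eps})=O(d^{\beta(1+\eps)})$ time. Now take $\beta$ close to $\omega$ and $\eps$ small.
\end{proof}

\subsection{Explicitly maintained solutions}

Use the short labeling, and identify $\{0,1\}^\lambda$ with $\F_{2^\lambda}$. Fix $2K$ distinct points of this field. The ground set is $W$, and the solution is an array of $2K$ field elements. Whenever $S=\Enc(z)$ with $|z|=\lambda$, the array must list the values, at the fixed points, of some monic polynomial of degree $K$ that vanishes at $z$. For other sets, every array is feasible.

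\begin{proof}[Proof of Theorem~\ref{thm:search}]
For the upper bound, the trigger is the first moment with $|E|\le n/2$, and $\Delta=n/4$. The job multiplies the factors $X-z$ over the strings $z\in\cT(E)$ of length $\lambda$, and multiplies by a power of $X$ to reach degree $K$. It writes the values of this polynomial into the array. This takes $\tO(n)$ time. By Lemma~\ref{lem:window}, the array is feasible for the rest of the run, so Lemma~\ref{lem:schedule} applies.

For the lower bound, insert the encoding of the empty string. Then move to $\Enc(z_1),\dots,\Enc(z_R)$ in turn, where the $z_j$ are independent uniform field elements and $R=\lfloor n/k\rfloor$ is as in Section~\ref{sec:real}. Each move takes at most $k$ updates, so $T=\Theta(n)$.

For $j\ge2$, the arrays after moves $j-1$ and $j$ are both feasible with probability at least $1/3$. The earlier array is independent of $z_j$, and it is the table of at most one monic polynomial of degree $K$. The probability that it is such a table and that $z_j$ is a root is at most $K/2^\lambda=o(1)$. So with probability at least $1/4$, the two arrays are tables of distinct monic polynomials of degree $K$. These agree on fewer than $K$ points, so more than $K$ entries have changed. The expected total number of changes is $\Omega(RK)=\Omega(n^2/\polylog n)$, and some fixed choice of the $z_j$ attains this bound.
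\end{proof}

\end{document}
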